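# THE COMPUTATIONAL PRICE OF MEMBERSHIP SWITCHING IN DYNAMIC NETWORK MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the connection probabilities in a Dynamic Stochastic Block Model (DSBM) with $n$ nodes, $m\le\sqrt n$ classes, $L$ snapshots, $S$ membership switches and connectivity functions with $r$ polynomial pieces. The minimax squared error is $m^2r+n+S$ up to logarithms, but the estimators known to attain it search over all membership sequences. We determine the rate attainable in polynomial time:
$$m^2r+mn\sqrt{W(W+r)},\qquad W=\min\{L,\ 1+S/(m\sqrt n)\}.$$
We construct an adaptive polynomial-time estimator that satisfies an oracle inequality with this remainder, up to logarithms. It needs no eigenvalue, separation or balance conditions, only classes of at least logarithmic size. A lower bound, matching up to $n^{\varepsilon}$, follows from the planted clique conjecture when $r=1$ and from its hypergraph version in general. Thus a switch, whose statistical price is logarithmic, has computational price $\sqrt n$, already with three classes. We also treat smooth connectivity functions and graphons with moving nodes.

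## 1. Introduction

Repeated observation of a network should improve inference about it, provided its structure changes slowly. This paper asks how much of that improvement can be obtained in polynomial time.

We observe undirected graphs on $n$ nodes at times $t=1,\dots,L$. The edge indicators $Y_{ij}(t)$, $i<j$, are independent Bernoulli variables with means $\Lambda_{ij}(t)$. In the DSBM,
$$\Lambda_{ij}(t)=G_t\big(z_t(i),z_t(j)\big),\qquad i\ne j, \tag{1}$$
where $z_t(i)\in\{1,\dots,m\}$ is the class of node $i$ and $G_t$ is a symmetric matrix. A *switch* is a pair $(i,t)$ with $z_t(i)\neq z_{t+1}(i)$. The goal is to estimate the tensor $\Lambda$.

Pensky (2019) found the minimax rates for this problem, extending the static theory of Gao, Lu and Zhou (2015). In her bounds each switch adds only a logarithmic amount to the total squared error. Her estimator, however, minimizes a penalized least squares criterion over exponentially many membership sequences.

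The efficient procedures with guarantees under switching smooth the data over a time window and then apply a spectral method (Pensky and Zhang (2019), Keriven and Vaiter (2022), Lin and Lei (2024)). They require eigenvalue conditions, and every switch inside the window creates bias. For a dense network with a class of size of order $n$, the bound of Pensky and Zhang is of the single-snapshot order as soon as one node switches per step.

Computational limits have been studied in the absence of switching. For $L=1$, singular value thresholding has mean squared error $m/n$ (Xu (2018), Klopp and Verzelen (2019)), and Luo and Gao (2024) showed that low-degree polynomials do essentially no better when $m\le\sqrt n$. Lei, Zhang and Zhu (2024) found a computational gap for community detection in multilayer models with fixed memberships. Related gaps for tensors appear in Zhang and Xia (2018) and Luo and Zhang (2022).

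Our objective is the polynomial-time rate when nodes do switch. The table gives the mean squared error per entry in the two basic cases, with $n_0=S/L$ switches per step and up to factors $n^{o(1)}$.

| | minimax | polynomial time |
|---|---|---|
| $G_t$ constant | $\frac1{nL}+\frac{n_0}{n^2}$ | $\frac m{nL}+\min\big\{\frac{n_0}{n^{3/2}},\frac mn\big\}$ |
| $G_t$ arbitrary | $\frac{m^2}{n^2}+\frac1{nL}+\frac{n_0}{n^2}$ | $\frac{m^2}{n^2}+\frac m{n\sqrt L}+\min\big\{\frac{\sqrt{mn_0}}{n^{5/4}},\frac mn\big\}$ |

The paper makes three contributions. First, we give an efficient estimator that has no window bias and gains from the time dimension until about $m\sqrt n$ nodes switch per step. This result is unconditional and non-asymptotic. Second, we show under planted clique hypotheses that its rate cannot be improved. The minimax rate can be out of reach by a factor $n^{1/2-o(1)}$ even for three classes and constant $G_t$, although the static three-class problem has no such gap. Third, we obtain the polynomial-time rates for smoothly varying connectivities, and upper bounds for graphons whose latent positions move.

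Section 2 fixes the notation and the model. Section 3 constructs the estimator and Section 4 states its oracle inequality. Section 5 gives the lower bounds, Section 6 treats graphons, and Section 7 discusses what remains open. All proofs are in Section 8.

## 2. Notation, the model and data structures

### 2.1. Notation

Throughout, $L$ is a power of two, $\lambda=\log_2(nL)$, and $p\ge0$ is a fixed integer. The letters $C,c$ denote positive constants that do not depend on $n,L,m,S,r$. We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor, omitting the entries with $i=j$. For matrices, $\|\cdot\|_1$, $\|\cdot\|_F$, $\|\cdot\|_{op}$ and $\|\cdot\|_*$ are the entrywise $\ell_1$, Frobenius, operator and nuclear norms. We also use
$$\|Q\|_\sharp=\min\{\|Q'\|_1+\sqrt n\,\|Q''\|_*:\ Q=Q'+Q''\}.$$
Since $\|Q''\|_1\le n\|Q''\|_*$ for matrices of order at most $n$, we have $\|Q\|_1\le\sqrt n\|Q\|_\sharp$.

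### 2.2. The model

A *triple* $(m,S,r)$ consists of integers $1\le m\le\sqrt n$, $0\le S\le nL$ and a power of two $r\le L$. Divide $\{1,\dots,L\}$ into $r$ equal consecutive *blocks*. Let $\mathcal D(m,S,r)$ be the set of real tensors of the form (1) such that:

* there are at most $S$ switches;
* on each block, every entry of $G_t$ is a polynomial in $t$ of degree at most $p$;
* at each time, every nonempty class has at least $20\lambda$ nodes.

Maximal risks are taken over the members with entries in $[0,1]$. Classes may appear and disappear. The case $r=1$ includes constant $G_t$, and $r=L$ leaves $G_t$ unrestricted. Define
$$\Phi=\Phi(m,S,r)=m^2r+mn\sqrt{W(W+r)},\qquad W=\min\Big\{L,\ 1+\frac S{m\sqrt n}\Big\}. \tag{2}$$

### 2.3. Vectorization and the dyadic decomposition

Split the nodes into sets $A$ and $B$. We regard $Y$, $\Lambda$ and $\xi=Y-\Lambda$ as vectors in $\mathcal H=\mathbb R^{A\times B\times\{1,\dots,L\}}$, so that $\xi$ has independent coordinates. For $x\in\mathcal H$, $x_{ij}\in\mathbb R^L$ is the time series of a pair, $x_j$ is the slice of a node $j\in B$, and $x_j(t)\in\mathbb R^A$ is that slice at time $t$.

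The letters $I,J$ denote dyadic subintervals of $\{1,\dots,L\}$. They form a binary tree with at most $\lambda$ levels. Let $1_I$ be the projection that keeps only the times in $I$. Let $R_I$ be the orthogonal projection of $\mathbb R^L$ onto the vectors that vanish outside $I$ and are polynomials of degree at most $p$ on $I$. If $J$ has halves $J',J''$, put $F_J=R_{J'}+R_{J''}-R_J$. The $F_J$ are mutually orthogonal projections of rank at most $p+1$, and
$$1_I=R_I+\sum_{J\subseteq I,\ |J|\ge2}F_J .$$

Given $r$, call $J$ *coarse* if $|J|>L/r$ and *fine* if $2\le|J|\le L/r$. A node *switches within* $J$ if its class is not constant on $J$. If $\Lambda\in\mathcal D(m,S,r)$ and $J$ is fine, then $F_J\Lambda_{ij}=0$ unless $i$ or $j$ switches within $J$.

A *mark* is a pair $(v,J)$ of a node and a fine interval. For a set $K$ of marks, let $K_J=\{v:(v,J)\in K\}$. Let $P_K$ be the orthogonal projection on $\mathcal H$ that deletes the components $F_Jx_{ij}$ with $J$ fine and $i,j\notin K_J$. Put
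$$U(K)=\|\Lambda-P_K\Lambda\|^2=\sum_{J\text{ fine}}\ \sum_{i\in A\setminus K_J}\ \sum_{j\in B\setminus K_J}\|F_J\Lambda_{ij}\|^2 .$$

## 3. Assumptions and polynomial-time estimation

The true tensor need not be a DSBM. We assume only that every node has a few near copies.

**(A).** At each time $t$, the nodes can be partitioned into cells of size at least $20\lambda$ such that $\sum_{i\ne j,l}(\Lambda_{ij}(t)-\Lambda_{il}(t))^2\le\lambda$ whenever $j$ and $l$ share a cell.

Every member of $\mathcal D(m,S,r)$ satisfies (A). Call a triple *admissible* if $r=L$ or $S\le m\sqrt n\,L$. Steps 1–4 are run for a given split and a given admissible triple. The constants $C_1,C_2,C_3$ are sufficiently large and depend only on $p$.

**Step 1 (Variance proxies).** Let $\tau=2\sqrt{n\lambda}$. Call distinct $j,l\in B$ *close* at time $t$ if
$$|\langle Y_j(t)-Y_l(t),Y_u(t)\rangle|\le3\tau\quad\text{for all }u\in B\setminus\{j,l\}.$$
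Assign to each $j$ two distinct helpers $j',j''$ close to it, so that no node is a helper more than twice. This is a maximum flow problem. Set
$$\hat\sigma^2_{ij}(t)=\big(Y_{ij}(t)-Y_{ij'}(t)\big)\big(Y_{ij}(t)-Y_{ij''}(t)\big),$$
or zero if no assignment exists.

**Step 2 (Marking).** Given $K$, the score of a mark $(j,J)\notin K$ with $j\in B$ is
$$\hat g_K(j,J)=\sum_{i\in A\setminus K_J}\Big\{\|F_JY_{ij}\|^2-\sum_tF_J(t,t)\,\hat\sigma^2_{ij}(t)\Big\}.$$
Scores for nodes of $A$ are defined by interchanging $A$ and $B$ here and in Step 1. Start with $K=\emptyset$. In each of $\lceil8\lambda\rceil$ rounds, add to $K$ a set of at most $S\lambda$ new marks with the largest total score.

If $r=L$ there are no marks, and otherwise admissibility gives $S\sqrt n\le\Phi$. Hence
$$|K|\le9S\lambda^2\qquad\text{and}\qquad m|K|\le\sqrt n\,|K|\le9\lambda^2\Phi. \tag{3}$$

**Step 3 (Multiscale clustering).** Let $\Pi_I$ be the projection of slices that acts on the time series of $i\in A$ as
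$$R_I+\sum_{J\subseteq I,\ J\text{ coarse}}F_J+\sum_{J\subseteq I,\ (i,J)\in K}F_J .$$
Its rank is at most $(p+1)D_I$, where
$$D_I=n\max(1,r|I|/L)+k_I,\qquad k_I=\#\{(v,J)\in K:J\subseteq I\}.$$
Consider families $Q=(Q_I)$ of symmetric $B\times B$ matrices with nonnegative entries and zero diagonal. Let $w_I$ be the vector of row sums of $Q_I$. The set $\mathcal Q(K)$ consists of the families such that:

* **(Q1)** $\sum_{I\ni t}w_I(j)=1$ for all $j$ and $t$;
* **(Q2)** for each $I$ there is a vector $0\le d_I\le w_I$ with $\sum_jd_I(j)\le2m$ and $Q_I+\operatorname{diag}(d_I)\succeq0$;
* **(Q3)** $\sum_I\sqrt{D_I}\,\|Q_I\|_\sharp\le\beta$, where $\beta=C_1\lambda^3\Phi$.

By (Q3), $\sum_I\|Q_I\|_1\le\beta$. Define an operator on $\mathcal H$ by $(\mathcal T_Qx)_j=\sum_{I,l}Q_I(j,l)\Pi_Ix_l$, and solve the semidefinite program
$$\hat Q\in\operatorname{argmax}\{\langle Y,\mathcal T_QY\rangle:\ Q\in\mathcal Q(K)\}.$$
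Obtain $\hat Q'$ in the same way with $A$ and $B$ interchanged. If either program is infeasible, discard the triple.

**Step 4 (A candidate subspace).** Let $\eta=1/\lceil C_2\lambda\rceil$. Round every weight of $\hat Q$ and $\hat Q'$ at random to a neighbouring multiple of $\eta$. Do this without bias, and independently for each interval and unordered pair. Call the results $\tilde Q$ and $\tilde Q'$.

For a family $Q$ of nonnegative weights, let $\mathcal L_Q$ be the symmetric operator with
$$\langle x,\mathcal L_Qx\rangle=\tfrac12\sum_{I,j,l}Q_I(j,l)\|1_I(x_j-x_l)\|^2 .$$
Define $\mathcal L'_{Q'}$ likewise on the side $A$. Let $V$ be the span of the eigenvectors of
$$\mathcal M=(\mathrm{Id}-P_K)+\mathcal L_{\tilde Q}+\mathcal L'_{\tilde Q'}$$
with eigenvalues at most $1/200$. Let $s(V)$ be $1+|K|$ plus the number of nonzero rounded weights.

**Step 5 (Selection).** List the subspaces obtained from all admissible triples, together with $\{0\}$, for which $s=1$. Choose from this list a subspace $\hat V$ minimizing
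$$\|Y-\operatorname{Proj}_VY\|^2+\operatorname{Pen}(V),\qquad \operatorname{Pen}(V)=C_3\{\dim V+\lambda s(V)\}.$$
Truncate the entries of $\operatorname{Proj}_{\hat V}Y$ to $[0,1]$.

**Step 6 (Averaging).** Run Steps 1–5 for $\lceil40\lambda\rceil$ independent uniformly random splits. Let $\hat\Lambda_{ij}(t)$ be the average of the estimates from the splits that separate $i$ and $j$, or $1/2$ if there is none.

The running time is polynomial in $n$ and $L$. As is customary, we disregard numerical precision in semidefinite and eigenvalue computations.

**Remark 1 (Origin of the ingredients).** Comparing two nodes through a third is due to Zhang, Levina and Zhu (2017). A variance correction with two helpers is used by Bunea et al. (2020). For a single interval, Step 3 is a variant of the relaxation of Peng and Wei (2007), with the diagonal removed as in Lei and Lin (2023). Eisenstat, Mathieu and Schabanel (2014) used a convex relaxation for clustering with switching costs in a noiseless setting. The rounding in Step 4 is a simple form of spectral sparsification (Spielman and Srivastava (2011)).

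## 4. Oracle inequalities

**Theorem 1.** *If $\Lambda$ satisfies (A), then*
$$\mathbb E\|\hat\Lambda-\Lambda\|^2\le C\min_{m,S,r}\Big\{\inf_{\Lambda^\circ\in\mathcal D(m,S,r)}\|\Lambda-\Lambda^\circ\|^2+\lambda^5\,\Phi(m,S,r)\Big\},$$
*where $C$ depends only on $p$.*

The idea is to let each node choose its own time intervals. The weight $w_I(j)$ says that node $j$ is treated as stable on $I$, and $Q_I$ clusters the nodes that made this choice. Step 2 finds the switches that matter, at a cost of about $\sqrt n$ each. In Step 3, the noise from an interval is bounded by the smaller of a price per node and a price per class. Summing these bounds over the dyadic tree produces $\Phi$.

To describe smooth connectivities, fix $\nu>0$. Let $\mathcal S(m,S,\nu)$ consist of the tensors $\Lambda\in\mathcal D(m,S,L)$ whose squared distance from $\mathcal D(m,S,r)$ is at most $n^2Lr^{-2\nu}$ for every $r$. This is smoothness on average over pairs of nodes. It holds when the entries of $G_t$ are $\nu$-Hölder functions of $t/L$ with a small enough constant and $\nu\le p+1$. Put
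$$\Psi=\frac{mW}{nL}+\min\Big\{u^{\frac{2\nu}{2\nu+1}}+v^{\frac{4\nu}{4\nu+1}},\ uL+v\sqrt L\Big\},\qquad u=\frac{m^2}{n^2L},\quad v=\frac{m\sqrt W}{nL}.$$

**Corollary 1.** *The risk $\mathbb E\|\hat\Lambda-\Lambda\|^2$ is at most $C\lambda^5\Phi$ on $\mathcal D(m,S,r)$, and at most $C\lambda^5n^2L\Psi$ on $\mathcal S(m,S,\nu)$.*

The estimator does not use the values of $m,S,r$ or $\nu$.

## 5. The lower bounds for the risk

In this section $L,m,S,r$ are functions of $n$, computable in time polynomial in $n$. We assume that $3\le m\le\sqrt n$ and that $L$ is bounded by a power of $n$. We first record the statistical benchmark, which is the analogue for our classes of the rate in Pensky (2019).

**Theorem 2.** *For large $n$, the minimax risk over $\mathcal D(m,S,r)$ lies between $c(m^2r+n+S)$ and $C\lambda(m^2r+n+S)$.*

For a fixed $d\ge2$, consider the random $d$-uniform hypergraph on $N_0$ vertices whose hyperedges are present independently with probability $1/2$. Under the alternative, all hyperedges inside a uniformly random set of $\lceil N_0^{1/2-\delta}\rceil$ vertices are added.

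**(PC$_d$).** For every $\delta\in(0,1/2)$, no randomized polynomial-time test has both error probabilities tending to zero.

Hypothesis (PC$_2$) is the planted clique conjecture; see Kunisky and Mao (2026) for its current status. The versions with $d\geq 3$ are standard for tensor problems (Zhang and Xia (2018), Luo and Zhang (2022)).

**Theorem 3.** *Fix $\varepsilon\in(0,1)$.*

*(i) Under (PC$_2$), no randomized polynomial-time estimator has maximal risk over $\mathcal D(m,S,r)$ at most $n^{-\varepsilon}(m^2r+mnW)$ for all large $n$.*

*(ii) If (PC$_d$) holds for every $d$, the same is true with the bound $n^{-\varepsilon}\Phi$.*

*Both statements hold for the subclass in which at most $S/L+\lambda^3$ nodes switch at each step and $\|\Lambda-\frac12\|^2\le\Phi$.*

**Corollary 2.** *If (PC$_d$) holds for every $d$, no randomized polynomial-time estimator has maximal risk over $\mathcal S(m,S,\nu)$ at most $n^{-\varepsilon}n^2L\Psi$ for all large $n$.*

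Part (i) already matches Theorem 1 whenever $r\le CW$. In particular, for $r=1$ the polynomial-time rate is
$$\Phi\asymp mn+\min\{S\sqrt n,\ mnL\},$$
whereas the minimax rate is $n+S$.

Formula (2) has a simple meaning. With $m\sqrt n$ switches one can hide about $m$ new groups of nearly $\sqrt n$ nodes, and this can be repeated $W$ times. Each group that goes unnoticed costs nearly $n$. If the connectivity can change $r/W$ times during the life of a group, the cost grows by a further factor $\sqrt{r/W}$.

**Remark 2 (At most $n_0$ switches per step).** Pensky (2019) bounds the number of switches at each step by $n_0$. Theorem 1 then applies with $S=n_0L$. If $n_0\ge2\lambda^3$, Theorem 3 applies with $S=\lfloor n_0L/2\rfloor$. For constant $G_t$, $n_0\le m\sqrt n$ and $n_0L\ge n$, it follows under (PC$_2$) that efficient estimators miss her rate by a factor $n^{1/2-o(1)}$.

## 6. Dynamic graphons with moving nodes

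The dynamic graphon of Pensky (2019) has fixed latent positions. Theorem 1 allows them to move. Let
$$\Lambda_{ij}(t)=f\big(\zeta_i(t),\zeta_j(t),t/L\big).$$
Assume that $f$ takes values in $[0,1]$, is symmetric and $1$-Lipschitz in its first two arguments, and is uniformly $\nu$-Hölder in the third, with $\nu\le p+1$. Assume that the trajectories $\zeta_i(\cdot)$ are independent, that each $\zeta_i(t)$ is uniform on $[0,1]$, and that $\mathbb E\sum_t|\zeta_i(t+1)-\zeta_i(t)|\le\Upsilon$.

**Corollary 3.** *Let $L$ be bounded by a power of $n$, and put $W_0=\min\{L,1+\Upsilon\sqrt n\}$. For large $n$,*
$$\frac{\mathbb E\|\hat\Lambda-\Lambda\|^2}{n^2L}\le C\lambda^5\min_{m\le\sqrt n,\ r}\Big\{\frac1{m^2}+\frac{\mathbb 1(r<L)}{r^{2\nu}}+\frac{m^2r}{n^2L}+\frac{m\sqrt{W_0(W_0+r)}}{nL}\Big\}.$$

If $f$ does not depend on time, the second term is absent and the bound is at most $C\lambda^5\{(W_0/(nL))^{2/3}+1/n\}$. Up to logarithms, this improves on the single-snapshot rate $n^{-2/3}$ of Xu (2018) when $L\to\infty$ and the mean displacement per step is $o(n^{-1/2})$.

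## 7. Discussion

Under the planted clique hypotheses, Theorems 1 and 3 determine the polynomial-time rate for the dense DSBM, up to $n^{o(1)}$, for $3\le m\le\sqrt n$ and all $S$ and $r$. The following questions are not settled here.

1. **(Balanced classes).** The hard instances contain classes slightly smaller than $\sqrt n$. If all classes are much larger, Theorem 1 remains valid, but a switch may be cheaper.
2. **(Sparse networks).** Our bounds do not improve when all probabilities are small.
3. **(Graphons and many classes).** We do not claim that Corollary 3 is sharp, and we do not treat $m>\sqrt n$.
4. **(Speed).** The semidefinite programs are large. A practical algorithm with the same guarantee would be useful.

## 8. Supplemental Material: Proofs

"With high probability" means with probability at least $1-C(nL)^{-3}$. The concentration inequalities (I1)–(I5) and Lemmas 6–8 are stated in Section 8.5.

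### 8.1. Proof of Theorem 1

If $(m,S,r)$ is not admissible, then $W=L$ and $\Phi(m,S,L)\le3\Phi(m,S,r)$. Also $\mathcal D(m,S,r)\subseteq\mathcal D(m,S,L)$. It therefore suffices to fix an admissible triple and $\Lambda^\circ\in\mathcal D(m,S,r)$. Put $\Delta=\|\Lambda-\Lambda^\circ\|$.

A set of $k\ge20\lambda$ nodes has fewer than three nodes on one side of a random split with probability at most $2^{-k/2}\le(nL)^{-10}$. So, with high probability, every cell in (A) and every nonempty class of $\Lambda^\circ$ has at least three nodes on each side at all times. Fix such a split. Each lemma below also holds with $A$ and $B$ interchanged.

**Lemma 1.** *Let $\sigma_{ij}^2(t)=\operatorname{Var}Y_{ij}(t)$. With high probability, for all $t$, $A_0\subseteq A$ and $B_0\subseteq B$,*
$$\Big|\sum_{j\in B_0}\sum_{i\in A\setminus A_0}\big(\hat\sigma^2_{ij}(t)-\sigma^2_{ij}(t)\big)\Big|\le C\sqrt{n\lambda}\,(|A_0|+|B_0|).$$

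**Proof.** We omit $t$. By Hoeffding's inequality, with high probability $|\langle Y_j,Y_l\rangle-\langle\Lambda_j,\Lambda_l\rangle|\le\tau$ for all $j\ne l$ and all times. On this event, nodes in the same cell are close, by (A) and the Cauchy–Schwarz inequality. Cyclic shifts by one and by two within each cell then give a valid assignment of helpers.

Conversely, let $j,l$ be close. Then $|\langle\Lambda_j-\Lambda_l,\Lambda_u\rangle|\le5\tau$ for all $u\ne j,l$. Choose $u,u'\in B\setminus\{j,l\}$ in the cells of $j$ and $l$, respectively. Then
$$\|\Lambda_j-\Lambda_l\|^2=\big\langle\Lambda_j-\Lambda_l,\ \Lambda_u-\Lambda_{u'}+(\Lambda_j-\Lambda_u)-(\Lambda_l-\Lambda_{u'})\big\rangle\le12\tau. \tag{4}$$

Now fix $A_0$, $B_0$ and deterministic helpers for $B_0$, each used at most twice. Put $k=|A_0|+|B_0|$. The mean of $\hat\sigma^2_{ij}$ is
$$\sigma_{ij}^2+(\Lambda_{ij}-\Lambda_{ij'})(\Lambda_{ij}-\Lambda_{ij''}).$$
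The sum of the $\hat\sigma_{ij}^2$ depends on at most $3nk$ independent variables, and each can change it by at most a constant. For a given $k$ there are at most $e^{C\lambda k}$ choices of time, sets and helpers. By (I3), with high probability every such sum is within $Ck\sqrt{n\lambda}$ of its mean. This covers the helpers actually chosen, and for them (4) bounds the total bias by $12\tau|B_0|$. ∎

**Lemma 2.** *With high probability, the output of Step 2 satisfies $U(K)\le\Delta^2+C\lambda^3\Phi$.*

**Proof.** Let $K^\circ$ consist of the marks $(v,J)$ such that $v$ switches within $J$ in $\Lambda^\circ$. Then $|K^\circ|\le S\lambda$ and $P_{K^\circ}\Lambda^\circ=\Lambda^\circ$, so $U(K^\circ)\le\Delta^2$. If $S=0$ or $r=L$, then $K=K^\circ=\emptyset$ and we are done. Assume otherwise.

Take disjoint sets $K,K'$ of at most $9S\lambda^2$ marks each. For every $(v,J)\in K'$ and every $v'\notin K_J$ on the side opposite to $v$, consider the projection $F_J$ acting on the pair $\{v,v'\}$. Let $\mathcal N$ be the sum of these projections. Then $0\preceq\mathcal N\preceq2\,\mathrm{Id}$ and $\operatorname{rank}\mathcal N\le(p+1)n|K'|$. Writing $g_K(K')=\langle\Lambda,\mathcal N\Lambda\rangle$, we have
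$$\tfrac12g_K(K')\le U(K)-U(K\cup K')\le g_K(K'). \tag{5}$$
The total score of $K'$ satisfies
$$\hat g_K(K')-g_K(K')=2\langle\xi,\mathcal N\Lambda\rangle+\{\langle\xi,\mathcal N\xi\rangle-\mathbb E\langle\xi,\mathcal N\xi\rangle\}+\rho,$$
where $\rho$ is the error caused by using $\hat\sigma^2$ in place of $\sigma^2$. Since $F_J(t,t)\ge0$ and $\sum_tF_J(t,t)\le p+1$, Lemma 1 gives $|\rho|\le C\sqrt{n\lambda}(|K|+|K'|)$.

There are at most $e^{CS\lambda^3}$ pairs $(K,K')$. Apply (I1) and (I2) with $x=CS\lambda^3$, and use $\|\mathcal N\Lambda\|^2\le2g_K(K')$. With high probability, for all pairs,
$$|\hat g_K(K')-g_K(K')|\le\tfrac12g_K(K')+e_0,\qquad e_0=C\lambda^3S\sqrt n .$$

Suppose a round adds $K'$ to $K$. The set $K^\circ\setminus K$ was also available, so by (5)
$$\tfrac32g_K(K')+e_0\ge\tfrac12g_K(K^\circ\setminus K)-e_0\ge\tfrac12\{U(K)-\Delta^2\}-e_0 .$$
Using (5) again,
$$U(K\cup K')-\Delta^2\le\tfrac56\{U(K)-\Delta^2\}+\tfrac23e_0 .$$
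Initially $U\le n^2L\le(6/5)^{8\lambda}$. At the end, therefore, $U(K)\le\Delta^2+1+4e_0$. Finally, $S\sqrt n\le\Phi$. ∎

By (Q1), for all $x,y\in\mathcal H$,
$$\langle x,(\mathrm{Id}-\mathcal T_Q)y\rangle=\sum_{I,j}w_I(j)\langle x_j,(1_I-\Pi_I)y_j\rangle+\tfrac12\sum_{I,j,l}Q_I(j,l)\langle x_j-x_l,\Pi_I(y_j-y_l)\rangle. \tag{6}$$
Put $\mathcal E(Q)=\langle\Lambda,(\mathrm{Id}-\mathcal T_Q)\Lambda\rangle$. For any vectors $a_j$, we have $\frac12\sum_{j,l}Q_I(j,l)\|a_j-a_l\|^2\le2\sum_jw_I(j)\|a_j\|^2$. Together with (6), this gives
$$0\preceq\mathrm{Id}-\mathcal T_Q\preceq2\,\mathrm{Id},\qquad\langle\Lambda,\mathcal L_Q\Lambda\rangle\le2\mathcal E(Q). \tag{7}$$

**Lemma 3.** *For every $K$ satisfying (3), there is $Q^\circ\in\mathcal Q(K)$ with $\mathcal E(Q^\circ)\le U(K)+2\Delta^2$.*

**Proof.** Classes and switches refer to $\Lambda^\circ$ restricted to $B$.

*Groups.* At each time we partition each class into groups of two or three nodes. The first partition is arbitrary. At a step with $k$ switches, dissolve the groups that contain a switching node. This frees at most $3k$ nodes. In each class that now has exactly one free node, dissolve one more group. Then regroup the free nodes within their classes. At most $12k$ nodes change group.

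*Intervals.* Let $X_I$ be the set of $j\in B$ that switch within $I$ or have a mark $(j,J)\in K$ with $J\subseteq I$. Let $X'_I\supseteq X_I$ be the set of nodes whose group either is not constant on $I$, or is constant on $I$ and meets $X_I$. The sets $X'_I$ increase with $I$ and are empty when $|I|=1$. On each level of the tree,
$$\sum_I|X'_I|\le12S+3(S+|K|)\le42S\lambda^2 .$$

Put $N_I=X'_{I^+}\setminus X'_I$, where $I^+$ is the parent of $I$, and $X'_{I^+}=B$ when $I$ is the root. For each $j$ and $t$, exactly one $I\ni t$ has $j\in N_I$. The nodes of $N_I$ do not switch within $I$.

If $j\in N_I$ and $l$ is in the group of $j$ on $I$, then $l\in N_I$. Indeed, on $I$ and on $I^+$, the group of $l$ is constant exactly when that of $j$ is, and in that case the two groups coincide. So every class that meets $N_I$ does so in at least two nodes.

*Weights.* For a class with $k\ge2$ nodes in $N_I$, set $Q^\circ_I(j,l)=1/(k-1)$ for distinct $j,l$ among these nodes, and $d_I(j)=1/(k-1)$. All other entries are zero. Then (Q1) and (Q2) hold. Each class contributes $2$ to the nuclear norm, so
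$$\|Q_I^\circ\|_\sharp\le\min\{|N_I|,\ 2m\sqrt n\}.$$

*Condition (Q3).* Consider a level with $q$ intervals. If $q>1$, then $\sum_I|N_I|\le84S\lambda^2$ on this level. Hence, for every $q$,
$$\sum_I\|Q^\circ_I\|_\sharp\le C\lambda^2m\sqrt n\,\min(W,q).$$
We have $\sqrt{D_I}\le\sqrt{n(1+r/q)}+\sqrt{k_I}$. The first term contributes at most $C\lambda^2\Phi$, because
$$(1+r/q)\min(W,q)^2\le W(W+r).$$
The second term vanishes if $r=L$. Otherwise $S\sqrt n\le\Phi$. Below the root, the second term then contributes at most
$$\sqrt n\sum_I\sqrt{k_I|N_I|}\le\sqrt{n\,|K|\cdot84S\lambda^2}\le C\lambda^2\Phi .$$
At the root it contributes at most $2m\sqrt{n|K|}\le\sqrt n(m^2+|K|)\le C\lambda^2\Phi$. Summing over the levels gives (Q3) for large $C_1$.

*The value $\mathcal E(Q^\circ)$.* Take $x=y=\Lambda$ in (6). The first sum consists of distinct terms $\|F_J\Lambda_{ij}\|^2$ with $J$ fine and $i,j\notin K_J$, so it is at most $U(K)$. In the second sum, $\Lambda^\circ_j=\Lambda^\circ_l$ on $I$ whenever $Q^\circ_I(j,l)>0$. We may therefore replace $\Lambda$ by $\Lambda-\Lambda^\circ$ there, and the sum is at most $2\Delta^2$. ∎

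**Lemma 4.** *With high probability, for all $K$ satisfying (3) and all $Q\in\mathcal Q(K)$,*
$$\langle\xi,(\mathrm{Id}-\mathcal T_Q)\Lambda\rangle^2\le C\lambda^4\Phi\,\mathcal E(Q),\qquad|\langle\xi,\mathcal T_Q\xi\rangle|\le C\lambda^4\Phi .$$

**Proof.** We use the following observation twice. Suppose that, for each $K$, $h_K(\xi)$ is a convex $\sqrt2$-Lipschitz function with median at most $C\lambda^2\sqrt\Phi$. There are at most $(nL)^k$ sets of $k$ marks. By (I4) with $x=C\lambda(1+|K|)$ and by (3), with high probability $h_K\le C\lambda^2\sqrt\Phi$ for all $K$ at once.

*The linear term.* If $\mathcal E(Q)=0$, the term vanishes. Let $h_K$ be the supremum of $|\langle\xi,(\mathrm{Id}-\mathcal T_Q)\Lambda\rangle|/\sqrt{\mathcal E(Q)}$ over the remaining $Q\in\mathcal Q(K)$. It is convex, and it is $\sqrt2$-Lipschitz by (7).

Fix $K$ and take $x=\xi$, $y=\Lambda$ in (6). By (I1), with high probability each inner product on the right is bounded in absolute value by $C\sqrt\lambda$ times the norm of its second argument. The weights in (6) add up to at most $3\beta/2$. The Cauchy–Schwarz inequality gives $h_K\le C\sqrt{\lambda\beta}$, and the observation applies.

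*The quadratic term.* Write $\Pi_I=\Pi_I^0+\Pi_I^1$, where $\Pi^1_I$ is the part due to the marks. Correspondingly, $\mathcal T_Q=\mathcal T^0_Q+\mathcal T^1_Q$. The $\Pi^0_I$ do not depend on $K$. So Lemma 6 and (Q3) give, with high probability, $|\langle\xi,\mathcal T_Q^0\xi\rangle|\le C\lambda\beta$ for all $K$ and $Q$.

For $d=(d_I)$ as in (Q2), define $\mathcal R_d\succeq0$ by $\langle x,\mathcal R_dx\rangle=\sum_{I,j}d_I(j)\|\Pi_I^1x_j\|^2$. By (I2), with high probability $\|F_J\xi_{ij}\|^2\le C\lambda$ for all $J,i,j$. Then, for all $K$ and $d$,
$$\langle\xi,\mathcal R_d\xi\rangle\le C\lambda m\sum_Ik_I\le C\lambda^2m|K|\le C\lambda^4\Phi. \tag{8}$$
Since $0\preceq Q_I+\operatorname{diag}(d_I)\preceq2\operatorname{diag}(w_I)$, condition (Q1) gives $0\preceq\mathcal T^1_Q+\mathcal R_d\preceq2\,\mathrm{Id}$. Hence
$$h_K(\xi)=\sup_{Q,d}\big\|(\mathcal T_Q^1+\mathcal R_d)^{1/2}\xi\big\|$$
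is convex and $\sqrt2$-Lipschitz. For fixed $K$, Lemma 6, (Q3) and (8) bound its median by $C\lambda^2\sqrt\Phi$. The observation and (8) now give $|\langle\xi,\mathcal T^1_Q\xi\rangle|\le C\lambda^4\Phi$ for all $K$ and $Q$. ∎

The objective in Step 3 equals
$$\|\Lambda\|^2+2\langle\xi,\Lambda\rangle-\mathcal E(Q)-2\langle\xi,(\mathrm{Id}-\mathcal T_Q)\Lambda\rangle+\langle\xi,\mathcal T_Q\xi\rangle .$$
By Lemma 4, the last two terms together are at most $\frac12\mathcal E(Q)+C\lambda^4\Phi$ in absolute value. Compare $\hat Q$ with $Q^\circ$ and use Lemmas 2 and 3. With high probability,
$$\mathcal E(\hat Q)\le3\mathcal E(Q^\circ)+C\lambda^4\Phi\le9\Delta^2+C\lambda^4\Phi, \tag{9}$$
and the same holds for $\hat Q'$.

**Lemma 5.** *With high probability over the rounding, $\dim V\le C\lambda^3\Phi$.*

**Proof.** Let $M_t=\sum_{I\ni t}\hat Q_I$. This matrix is symmetric and doubly stochastic. By (Q2), $\|\hat Q_I\|_*\le4m$, so
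$$\|M_t\|_F^2\le\|M_t\|_*\le\mu,\qquad \mu=4m\lambda .$$
The contraction $\mathcal A=\mathrm{Id}-\mathcal L_{\hat Q}$ acts at time $t$ by applying $M_t$ to the index in $B$. Define $M'_t$ and $\mathcal A'$ likewise on the side $A$. The operators $\mathcal A$ and $\mathcal A'$ commute.

At time $t$, $\mathcal L_{\tilde Q}-\mathcal L_{\hat Q}$ is a sum of independent centered matrices $\epsilon\,(e_j-e_l)(e_j-e_l)^\top$, where $|\epsilon|\le\eta$ and $\operatorname{Var}\epsilon\le\eta\,\hat Q_I(j,l)$. Each has norm at most $2\eta$, and the sum of their second moments has norm at most $4\eta$. By (I5), for large $C_2$ we have $\|\mathcal L_{\tilde Q}-\mathcal L_{\hat Q}\|_{op}\le1/200$ with high probability. The same holds on the side $A$.

Let $x\in V$ be a unit vector. Then $\|x-P_Kx\|^2\le1/200$ and $\|x-\mathcal Ax\|^2\le2\langle x,\mathcal L_{\hat Q}x\rangle\le1/50$, and likewise for $\mathcal A'$. Thus $\|P_K\mathcal A\mathcal A'x\|\ge1/2$, which implies
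$$\dim V\le4\|P_K\mathcal A\mathcal A'\|_F^2=4\operatorname{tr}(P_K\mathcal A^2\mathcal A'^2).$$

The operator $P_K$ does not mix different pairs, and $\mathcal A^2\mathcal A'^2$ does not mix different times. So only diagonal entries contribute to the trace. At $(i,j,t)$, the diagonal entry of $\mathcal A^2\mathcal A'^2$ is $a_t(i)b_t(j)$, where $a_t(i)=(M_t'^2)_{ii}$ and $b_t(j)=(M_t^2)_{jj}$. These numbers lie in $[0,1]$, and $\sum_ia_t(i)\le\mu$, $\sum_jb_t(j)\le\mu$. The diagonal entry of $P_K$ is at most
$$\sum_{I\text{ a block}}R_I(t,t)+\sum_{J:(i,J)\in K}F_J(t,t)+\sum_{J:(j,J)\in K}F_J(t,t).$$
The trace is therefore at most $(p+1)(\mu^2r+\mu|K|)$, and (3) completes the proof. ∎

We can now prove the theorem. The definition of $V$ gives $\|\Lambda-\operatorname{Proj}_V\Lambda\|^2\le200\langle\Lambda,\mathcal M\Lambda\rangle$. The rounding is unbiased. So, by Lemma 2, (7) and (9), with high probability the mean of $\langle\Lambda,\mathcal M\Lambda\rangle$ over the rounding is at most $C(\Delta^2+\lambda^4\Phi)$. The mean of $s(V)$ is at most $1+|K|+2\beta/\eta\le C\lambda^4\Phi$.

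A candidate $V$ is determined by $r$, $K$ and the list of nonzero rounded weights. There are at most $e^{C\lambda s}$ such descriptions with $s(V)=s$, so Lemma 7 applies to Step 5. On the exceptional events the truncated estimate has squared error at most $n^2L$, which adds $O(1)$ to the risk. With Lemma 5, the expected squared error for one random split is at most $C(\Delta^2+\lambda^5\Phi)$.

Finally, by Hoeffding's inequality, with high probability every pair of nodes is separated by at least a quarter of the splits. By convexity, $\|\hat\Lambda-\Lambda\|^2$ is then at most eight times the average squared error of the splits. ∎

### 8.2. Proof of Theorem 2

There are at most $e^{C\lambda(n+S)}$ membership sequences with at most $S$ switches. Each defines a linear space of tensors of dimension at most $(p+1)m^2r$. Apply Lemma 7 to the entries with $i<j$, with $s=n+S$, and truncate to $[0,1]$. This gives the upper bound.

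For the lower bound we use priors made of independent fair bits. Each bit controls its own set of $h$ observations, whose common mean is $1/2$ or $1/2+1/(4\sqrt h)$. The two laws have bounded Kullback–Leibler divergence, and their mean vectors are at squared distance $1/16$. So each bit adds a positive constant to the Bayes risk.

First, take $m$ fixed classes of nearly equal size, and one bit for each block and each pair of distinct classes. Set the remaining probabilities to $1/2$. This gives the bound $cm^2r$. This prior has no switches and satisfies $\|\Lambda-\frac12\|^2\le m^2r$.

Second, divide time into $q$ equal windows, where $q$ is the largest power of two not exceeding $\min(L,1+S/n)$. Fix $\lfloor n/2\rfloor$ nodes in class 1 and $\lceil20\lambda\rceil$ nodes in each of classes 2 and 3. In each window, every other node chooses class 2 or 3 by its own bit. All entries of $G$ equal $1/2$, except the entry for classes 1 and 3, which is set as above with $h=\lfloor n/2\rfloor L/q$. There are at most $n(q-1)\le S$ switches, and the risk is at least $cnq\ge c'(n+S)$. ∎

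### 8.3. Proof of Theorem 3

Planted clique has been used for lower bounds in matrix estimation by Ma and Wu (2015) and by Shah, Balakrishnan and Wainwright (2016). Here we hide one instance among many simulated ones and spread it over time, while respecting the limit on switches.

Let $\Phi_0=mnW$ in part (i) and $\Phi_0=mn\sqrt{W(W+r)}$ in part (ii). Suppose an efficient estimator $\check\Lambda$ has risk at most $n^{-\varepsilon}(m^2r+\Phi_0)$ on the subclass for all large $n$. The first prior of Section 8.2 forces $m^2r\le\Phi_0$ for large $n$. So the risk is at most $2n^{-\varepsilon}\Phi_0$.

**Parameters.** In part (i), take $a=1$ and $b_0=0$. In part (ii), take $a=\lceil2/\varepsilon\rceil$ and a constant $b_0$ so large that $L\le N^{b_0}$ below. Put $d=2a+b_0$ and $\delta=\varepsilon/(4d)$. Given a hypergraph on $N_0$ vertices, let $N=\lfloor N_0/d\rfloor$ and $n=8N^a$.

Let $q$ be the largest power of two not exceeding $W$. Divide time into $q$ windows of length $w=L/q$. The *core* of a window is its middle half if $w\ge4$, and the whole window otherwise. Each window receives $\ell=N^b$ disjoint *layers*, which are intervals of a common length $h$.

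* In part (i), or if $r<4q$, take $b=0$. The only layer is the window itself.
* Otherwise, let $b$ be maximal with $N^b\le r/(2q)$. The layers are $\ell$ of the blocks in the core.

Let $\theta$ be a power of $1/2$ with $1/4\le\lambda^3h\theta^2\le1$.

**The hidden array.** Take $d$ disjoint parts of $N$ vertices each, and fix one vertex in each of the last $b_0-b$ parts. Form an $N^a\times N^a\times\ell$ array $Z$. Its three indices are tuples of vertices, one from each of the first $a$, the next $a$ and the next $b$ parts, respectively. An entry is the indicator of the hyperedge formed by these tuples and the fixed vertices.

Under the null hypothesis, the entries of $Z$ are independent fair bits. Under the alternative, with probability tending to one, each part contains a number of clique vertices of order $N^{1/2-\delta}$. If the fixed vertices lie in the clique, then $Z$ equals one on a box with sides
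$$k_1\asymp k_2\asymp n^{1/2-\delta},\qquad k_3\asymp\ell^{1/2-\delta},$$
and has independent fair bits elsewhere. Our test tries all choices of the fixed vertices and all $(k_1,k_2,k_3)$ in this range. Under the alternative we may therefore assume that these choices are correct.

**The prior.** Let $M=\lfloor(m-1)/2\rfloor\ge m/4$. Fix disjoint pools of nodes $\Omega_1,\Omega_2$ with $|\Omega_i|=N^a+(M-1)k_i$. Together they contain $n/4+o(n)$ nodes. Independently in each window, choose uniformly at random:

* $M$ disjoint $k_1$-subsets $X_1^\mu$ of $\Omega_1$;
* $M$ disjoint $k_2$-subsets $X_2^\mu$ of $\Omega_2$;
* $M$ independent sets $X_3^\mu$ of $k_3$ layers.

Here $\mu=1,\dots,M$. There is a background class, and there are classes $(\mu,1)$ and $(\mu,2)$ for each $\mu$. All entries of $G_t$ equal $1/2$, except that the entry for $(\mu,1)$ and $(\mu,2)$ is $1/2+\theta$ when $t$ lies in a layer of $X^\mu_3$. Thus $G_t$ is constant on blocks.

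Memberships follow a fixed schedule. Divide each pool into $g=\lfloor k_1/\lambda^2\rfloor$ nearly equal batches. Give each pair $(\mu,\gamma)$, $\gamma\le g$, an entry time in the first quarter of the window and an exit time in the last quarter, with at most $\lceil4Mg/w\rceil$ pairs per time. If $q=1$ or $w<4$, use the first and last times of the window instead. A node of $X_i^\mu$ in batch $\gamma$ belongs to class $(\mu,i)$ from the entry time through the exit time. In all other cases, nodes belong to the background class.

By the hypergeometric tail bound, with probability $1-o(1)$ every $X_i^\mu$, $i=1,2$, meets every batch of its pool in between $c\lambda^2$ and $C\lambda^2$ nodes. All nonempty classes are then large enough.

If $q=1$ there are no switches. If $q\ge2$, then $S\ge qm\sqrt n/2$. The total number of switches is at most $2qM(k_1+k_2)\le S$, and the number per step is at most
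$$C\lambda^2+Cmk_1/w\le\lambda^3+S/L .$$
Put $E_0=k_1k_2k_3h\theta^2$. Then $\|\Lambda-\frac12\|^2\le2qME_0\le\Phi$. So the prior lies in the required subclass with probability $1-o(1)$.

We have $E_0\ge c\lambda^{-3}n^{1-\varepsilon/4}\sqrt\ell$. For the second choice of layers, also $\sqrt\ell\ge c\,n^{-\varepsilon/4}\sqrt{r/W}$. In all cases,
$$qME_0\ge c\lambda^{-3}n^{-\varepsilon/2}\Phi_0. \tag{10}$$

For a window $\omega$ and an index $\mu$, let $\operatorname{err}(\omega,\mu)$ be the squared error of $\check\Lambda$ on $X_1^\mu\times\Omega_2\times\omega$. These $qM$ sets are disjoint. On the event that the prior lies in the subclass, the sum of the errors has mean at most $2n^{-\varepsilon}\Phi_0=o(qME_0)$, by (10). By Markov's inequality, some deterministic $(\omega,\mu)$ satisfies
$$\mathbb P\{\operatorname{err}(\omega,\mu)\le E_0/40\}=1-o(1). \tag{11}$$

**Simulation.** The test tries every $(\omega,\mu)$. It samples all the random sets except the three with this index. Exactly $N^a$ nodes of each pool remain free in window $\omega$. Identify the three index sets of $Z$ with the free nodes of the two pools and with the layers, by independent uniform bijections. The box then has the correct conditional law of $X_1^\mu\times X_2^\mu\times X_3^\mu$.

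Consider free nodes $i\in\Omega_1$, $j\in\Omega_2$ and a layer $y$. Take the times of $y$ at which the batches of both $i$ and $j$ are scheduled for $\mu$. These times are known. Generate $Y_{ij}(t)$ at these times from the bit $Z(i,j,y)$, using Lemma 8.

The means of all other observations do not depend on the box, so they can be sampled directly. Under the alternative, the joint law of the sets and the data is within $o(1)$ in total variation of the law under the prior. Hence (11) holds for the simulated data.

**The test.** Compute $\check\Lambda$. For each free $i\in\Omega_1$, let $H_i$ be the set of pairs $(j,y)$, with $j\in\Omega_2$ free, for which the average of $\check\Lambda_{ij}(t)$ over the core times of layer $y$ exceeds $1/2+\theta/2$. View $Z$ as a matrix with rows $i$ and columns $(j,y)$. Declare a clique if, in some trial, there is an $i$ such that $|H_i|\ge\lambda^2$ and at least $\lambda^2$ rows of $Z$ have density at least $3/4$ on $H_i$.

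Under the null hypothesis, $Z$ contains a submatrix of density at least $3/4$ with both sides at least $\lambda^2$ with probability at most
$$\sum_{x,x'\ge\lambda^2}2^{\lambda(x+x')}e^{-xx'/8}\le e^{-c\lambda^4}.$$
There are polynomially many trials, so the probability of a false alarm tends to zero.

Under the alternative, consider the correct trial and the event in (11). Each layer has at least $h/2$ core times. So for $i\in X_1^\mu$, each element of the symmetric difference of $H_i$ and $X_2^\mu\times X_3^\mu$ adds at least $h\theta^2/8$ to the error. Hence some $i\in X_1^\mu$ has at most $k_2k_3/5$ such elements.

For this $i$, $|H_i|\ge4k_2k_3/5\ge\lambda^2$, and at least three quarters of $H_i$ lies in $X_2^\mu\times X_3^\mu$. All $k_1\ge\lambda^2$ rows of the box have density at least $3/4$ on $H_i$, so the test declares a clique. This contradicts (PC$_d$). In part (i), $d=2$. ∎

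### 8.4. Proofs of Corollaries 1, 2 and 3

**Proof of Corollary 1.** The first claim is immediate from Theorem 1. For the second, note that $\Phi/(n^2L)\asymp mW/(nL)+ur+v\sqrt r$. The terms $r^{-2\nu}$ and $ur+v\sqrt r$ have the same order at
$$r_0=\min\{u^{-1/(2\nu+1)},v^{-2/(4\nu+1)}\}\ge1 .$$
The best choice is $r\asymp r_0$ if $r_0\le L$, and $r=L$ otherwise. Therefore
$$\min_r\{n^2Lr^{-2\nu}\mathbb 1(r<L)+\Phi(m,S,r)\}\asymp n^2L\Psi, \tag{12}$$
and Theorem 1 gives the claim. ∎

**Proof of Corollary 2.** Let $r_*$ be the largest power of two $r\le L$ with $\Phi(m,S,r)\le n^2Lr^{-2\nu}$, or $1$ if there is none. Evaluating (12) at $\min(2r_*,L)$ gives $n^2L\Psi\le C\Phi(m,S,r_*)$.

The subclass of $\mathcal D(m,S,r_*)$ in Theorem 3 is contained in $\mathcal S(m,S,\nu)$. Indeed, approximate $\Lambda$ by itself for $r\ge r_*$ and by the constant $1/2$ for $r<r_*$. Now apply Theorem 3(ii). The test may try every $r$, so it need not compute $r_*$. ∎

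**Proof of Corollary 3.** Cut $[0,1]$ at the points $(k+\vartheta)/m$, $1\le k<m$, where $\vartheta$ is uniform on $[-1/2,1/2]$. Label each node by the interval that contains it. The intervals have lengths between $1/(2m)$ and $3/(2m)$. Points $x,x'$ get different labels with probability at most $m|x-x'|$, so $\mathbb ES\le nm\Upsilon$.

For the cells in (A), use $\lceil\sqrt n\rceil$ equal intervals. All classes and cells have at least $20\lambda$ nodes at all times, except with probability $CnLe^{-c\sqrt n}$.

Define $G_t$ by evaluating $f$ at the midpoints of the intervals and taking Taylor polynomials in time on each block. Then $\Delta^2\le Cn^2L\{m^{-2}+r^{-2\nu}\mathbb 1(r<L)\}$. Apply Theorem 1 conditionally on the trajectories. The function $\Phi$ is increasing and concave in $S$, so Jensen's inequality completes the proof. ∎

### 8.5. Supplementary statements

Let $\xi$ have independent centered coordinates, each with values in an interval of length one. For $x\ge1$, each of the following bounds fails with probability at most $2e^{-x}$.

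* **(I1)** Hoeffding: $|\langle\xi,a\rangle|\le C\|a\|\sqrt x$.
* **(I2)** Hanson–Wright: $|\langle\xi,N\xi\rangle-\mathbb E\langle\xi,N\xi\rangle|\le C(\|N\|_F\sqrt x+\|N\|_{op}x)$.
* **(I3)** Bounded differences: $|h(\xi)-\mathbb Eh(\xi)|\le C\sqrt{kx}$, if $h$ depends on $k$ coordinates and each can change it by at most one.
* **(I4)** Talagrand: $h(\xi)\le\operatorname{median}(h)+2\sqrt x$, if $h$ is convex and $1$-Lipschitz.

See Boucheron, Lugosi and Massart (2013) and Rudelson and Vershynin (2013). We also use the matrix Bernstein inequality (Tropp (2012)).

* **(I5)** Let $X_k$ be independent centered symmetric matrices of order at most $n$, with $\|X_k\|_{op}\le b$ and $\|\sum\mathbb EX_k^2\|_{op}\le\sigma^2$. Then $\mathbb P\{\|\sum X_k\|_{op}>y\}\le2n\exp\{-y^2/(2\sigma^2+2by/3)\}$.

**Lemma 6.** *Let $\Pi$ be a fixed orthogonal projection of slices with rank at most $(p+1)D$, where $D\ge n$. With probability at least $1-(nL)^{-5}$, for all $B\times B$ matrices $Q$,*
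$$\Big|\sum_{j\ne l}Q(j,l)\langle\xi_j,\Pi\xi_l\rangle\Big|\le C\lambda\sqrt D\,\|Q\|_\sharp .$$

**Proof.** Let $\Gamma$ have entries $\langle\xi_j,\Pi\xi_l\rangle$ off the diagonal and zeros on it. Each entry of $\Gamma$, and each $a^\top\Gamma a$ with $\|a\|=1$, is a centered quadratic form in $\xi$. The matrix of such a form has Frobenius norm at most $C\sqrt D$ and operator norm at most one.

Apply (I2) to the entries with $x=C\lambda$, and to a $1/4$-net of the unit sphere with $x=C(n+\lambda)$. This gives $\max_{j,l}|\Gamma_{jl}|\le C\lambda\sqrt D$ and $\|\Gamma\|_{op}\le C\lambda\sqrt{nD}$. The claim follows from the definition of $\|\cdot\|_\sharp$. ∎

**Lemma 7.** *Consider a fixed family of subspaces $V$ with integer sizes $s(V)\ge1$, in which at most $e^{C\lambda s}$ members have size $s$. For large $C_3$, with high probability, the minimizer $\hat V$ of the criterion in Step 5 over any finite subfamily satisfies*
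$$\|\operatorname{Proj}_{\hat V}Y-\Lambda\|^2\le3\min_V\{\|\Lambda-\operatorname{Proj}_V\Lambda\|^2+\operatorname{Pen}(V)\}.$$
*The minimum is over the same subfamily, which may depend on the data.*

**Proof.** Put $y_V=\Lambda-\operatorname{Proj}_V\Lambda$ and $\phi(V)=\|y_V\|^2+\operatorname{Pen}(V)$. The criterion equals
$$\|\xi\|^2+\phi(V)+2\langle\xi,y_V\rangle-\|\operatorname{Proj}_V\xi\|^2 .$$
Apply (I1) and (I2) with $x=C\lambda s(V)$. With high probability, for all $V$,
$$\|\operatorname{Proj}_V\xi\|^2\le\tfrac14\operatorname{Pen}(V),\qquad2|\langle\xi,y_V\rangle|\le\tfrac12\|y_V\|^2+\tfrac14\operatorname{Pen}(V).$$
The criterion minus $\|\xi\|^2$ then lies between $\phi/2$ and $3\phi/2$, so $\phi(\hat V)\le3\min\phi$. Finally, $\|\operatorname{Proj}_VY-\Lambda\|^2=\|y_V\|^2+\|\operatorname{Proj}_V\xi\|^2\le\phi(V)$. ∎

The last lemma is a rejection kernel in the sense of Brennan, Bresler and Huleihel (2018).

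**Lemma 8.** *Let $k\theta^2\le\lambda^{-3}$. Let $P_0$ and $P_1$ be the laws of $k$ independent Bernoulli variables with means $1/2$ and $1/2+\theta$. There is an efficient randomized map that sends the bit $1$ to $P_1$ and a fair bit to $P_0$, each up to total variation $Ce^{-c\lambda^3}$.*

**Proof.** Let $R=dP_1/dP_0$ and $\alpha=\min(1,R/2)$. Under $P_1$, $\log R$ is a sum of $k$ independent terms, each with mean $O(\theta^2)$ and range $O(\theta)$. So $\pi=P_1(R>2)\le Ce^{-c\lambda^3}$. The measure $2\alpha P_0$ lies below $P_1$ and has mass at least $1-\pi$.

Draw proposals from $P_0$. Accept each with probability $\alpha$ if the bit is $1$, and with probability $1-\alpha$ if it is $0$. Both acceptance rates are $1/2+O(\pi)$. So the output law for the bit $1$ is within $O(\pi)$ of $P_1$. The output law for a fair bit is within $O(\pi)$ of $\alpha P_0+(1-\alpha)P_0=P_0$. Stopping after $\lceil\lambda^3\rceil$ proposals adds an error of at most $Ce^{-c\lambda^3}$. ∎
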